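\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\sm}{\mathrm{sm}}

\title[Lagrangian $p$-supports]{Holonomic modules, symplectic singularities and Lagrangian $p$-supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the $p$-support of a holonomic module over any filtered quantisation of any conical symplectic singularity is Lagrangian. For $\mathcal D$-modules this was conjectured by Kontsevich and proved by Bitoun; the problem of extending it to symplectic singularities was raised by Etingof. No symplectic resolution is assumed, and the support may lie entirely in the singular locus. The proof rests on a version of Gabber's theorem for Poisson orders which need not be Azumaya. The same theorem shows that supports at roots of unity are coisotropic, for a wide class of quantum algebras.
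\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
A Weyl algebra has almost no centre until it is reduced modulo a prime. It then becomes a finite module over the functions on a symplectic affine space, and each of its modules acquires a support there, the \textit{$p$-support}. This invariant is finer than the characteristic variety, and need not be conical. Kontsevich conjectured that the $p$-support of a holonomic $\mathcal D$-module is Lagrangian for large $p$, \cite{Ko}. This was proved by Bitoun \cite{Bi}, and again by Van den Bergh \cite{VdB}.

Recently Etingof gave a third proof, established the analogue for quantum tori, and raised the problem of extending these results to quantisations of conical symplectic singularities and to quantum cluster algebras, \cite{Et}. The first class includes the central reductions of semisimple enveloping algebras and of finite $W$-algebras, and the spherical symplectic reflection algebras. In this paper we solve the problem for the whole of that class.

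\subsection{}
Let $A$ be a filtered quantisation of a conical symplectic singularity $X$; the definitions are recalled in (\ref{defs}). Following Losev \cite{Lo}, a finitely generated $A$-module $M$ is \textit{holonomic} if its associated variety meets each symplectic leaf of $X$ in an isotropic subvariety. Let $A_k$ and $M_k$ be generic reductions to $k=\overline{\mathbb F}_p$.

We show in Theorem \ref{centre} that $A_k$ is always a finite module over its centre, whose spectrum $Y$ is a Poisson variety with finitely many leaves. So the $p$-support of $M$ is defined, as a closed subset of $Y$. Our main result, Theorem \ref{main}, states that {\em if $M$ is holonomic, then every irreducible component of its $p$-support is the closure of a Lagrangian subvariety of a leaf of $Y$, and meets every other leaf in an isotropic subvariety}. Moreover {\em the number and the degrees of the components are bounded independently of $p$}.

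\subsection{}
The earlier proofs use features which are absent here. Those of \cite{Bi} and \cite{Et} reduce to vector bundles with flat connection. The closest to ours is that of \cite{VdB}, which uses the Azumaya property of differential operators to reduce to an extension of Gabber's theorem \cite{Ga}, valid when a certain multiplicity is smaller than $p$. But $A_k$ need not be Azumaya over any point of the support, and its simple modules over the singular leaves are in general unknown.

We therefore prove Gabber's theorem directly for Poisson orders, in (\ref{gabber}). The integer which has to be invertible is a composition multiplicity times the dimension of an endomorphism ring. In (\ref{bound}) we bound this integer without identifying any simple module, by comparing the growth of $M_k$ with that of a prime factor ring of $A_k$.

\subsection{}
Section \ref{inv} contains the involutivity theorem. Section \ref{geo} deals with the leaves of deformations of $X$, and Section \ref{cen} with the centre of $A_k$. These are combined in Section \ref{hol} to prove the main theorem. In Section \ref{roots} we turn to roots of unity, where {\em the support of every finitely generated torsion-free module is coisotropic}. What this gives for quantum cluster algebras is less complete than our main theorem: we assume finiteness over the centre, and obtain the Lagrangian property only for components which meet the smooth locus.

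\section{Involutivity for Poisson orders}\label{inv}
\subsection{Notation}\label{setup}
Let $\tilde A$ be a ring and $t$ a central element. Call an $\tilde A$-module \textit{$t$-flat} if the kernel and image of $t$ on it coincide. Assume that $\tilde A$ is $t$-flat, so $t^2=0$, and put $A=\tilde A/t\tilde A$. If $z$ is central in $A$, a lift $\tilde z$ of $z$ defines a derivation $D_z$ of $A$ by
\[ [\tilde z,\tilde a]=tD_z(a). \]
The formula $\{z,w\}=D_z(w)$ gives a Poisson bracket on the centre of $A$, independent of the lifts, \cite{Hay}. Let $Z$ be a central subring which is closed under this bracket and is an affine algebra over a field $k$, and assume that $A$ is a finitely generated $Z$-module. This is the construction of a \textit{Poisson order} by quantisation, \cite[2.2]{BG}, except that we allow $k$ to have any characteristic.

Let $\tilde M$ be a $t$-flat module such that $M=\tilde M/t\tilde M$ is finitely generated. Let $\p$ be a prime of $Z$ minimal over $\Ann_ZM$, with residue field $\kappa$. Then $M_\p$ has finite length. For a simple $A_\p$-module $S$ we set
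\[ \nu(S)=[M_\p:S]\,\dim_\kappa\End_{A_\p}(S). \]

\subsection{A trace calculation}\label{trace}
The following adapts Knop's proof of Gabber's theorem, for which see \cite{Gi}. We do not require the lifts to form a ring.

\begin{lem}
Let $(Z,\p)$ be a noetherian local Poisson ring containing a field, and $N$ a $Z$-module of finite length $\nu$. Let $\tilde N$ be an abelian group with an endomorphism $t$ such that $\ker t=t\tilde N$ and $\tilde N/t\tilde N=N$. Suppose that the action of each $z\in Z$ lifts to an endomorphism $\hat z$ of $\tilde N$ commuting with $t$, and that $[\hat z,\hat w]=t\{z,w\}$ for all $z,w$. Then $\nu\{\p,\p\}\subseteq\p$.
\end{lem}
\begin{proof}
Choose $b$ with $\p^bN=0$, and a coefficient field $\kappa$ of $Z/\p^{b+1}$. Take a $\kappa$-basis $\{n_i\}$ of $N$ adapted to the $\p$-adic filtration, let $\ell(i)$ be the filtration level of $n_i$, and choose lifts $\tilde n_i$. For $z\in\p$ write $zn_i=\sum_jz_{ij}n_j$, where the sum is over $\ell(j)>\ell(i)$ and the $z_{ij}\in Z$ represent elements of $\kappa$. Define a $\kappa$-linear endomorphism $z'$ of $N$ by
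\[ \hat z\tilde n_i=\sum_j\hat z_{ij}\tilde n_j+tz'(n_i). \]
For $z,w\in\p$ we find
\begin{equation}\label{zw}
\hat z\hat w\tilde n_i=\sum_{j,l}\hat w_{ij}\hat z_{jl}\tilde n_l+t(z'w+zw')(n_i)+t\sum_j\{z,w_{ij}\}n_j.
\end{equation}
Put $c_{il}=\sum_j(\hat w_{ij}\hat z_{jl}-\hat z_{ij}\hat w_{jl})$. This lifts $y=\sum_j(w_{ij}z_{jl}-z_{ij}w_{jl})$, which lies in $\p^{b+1}$ because the matrices of $z$ and $w$ commute. Hence $c_{il}=t\phi_{il}$ for an additive endomorphism $\phi_{il}$ of $N$. For $x\in Z$ we have $[c_{il},\hat x]=t\{y,x\}=0$, since $\{y,x\}\in\p^b$. So $\phi_{il}$ is $Z$-linear.

Interchanging $z$ and $w$ in (\ref{zw}) and subtracting gives
\[ \{z,w\}n_i=([z',w]+[z,w'])(n_i)+\sum_l\phi_{il}(n_l)+\sum_j\big(\{z,w_{ij}\}-\{w,z_{ij}\}\big)n_j. \]
Both sums lie in $\p^{\ell(i)+1}N$, so they do not involve $n_i$. Thus $\{z,w\}$ has trace zero on $N$. But this trace is $\nu$ times the residue of $\{z,w\}$ modulo $\p$.
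\end{proof}

\subsection{The involutivity theorem}\label{gabber}
\begin{thm}
Keep the notation of (\ref{setup}). If $\nu(S)$ is non-zero in $k$ for some simple $A_\p$-module $S$, then $\{\p,\p\}\subseteq\p$.
\end{thm}
\begin{proof}
Every lift $s$ of an element of $Z\setminus\p$ satisfies $(\ad s)^2=0$. So these lifts form a denominator set in $\tilde A$. Localisation preserves $t$-flatness, and we may thus replace $Z$, $A$ and $M$ by their localisations at $\p$.

The preimage in $\tilde A$ of the Jacobson radical of $A$ now acts nilpotently on $\tilde M$. Hence there is an element $e\in\tilde A$ which acts idempotently on $\tilde M$ and lifts a primitive idempotent of $A/\operatorname{rad}A$ belonging to $S$. The summand $\tilde N=e\tilde M$ satisfies $\ker t=t\tilde N$. The $Z$-module $N=eM$ has length $[M:S]\dim_\kappa eS=\nu(S)$.

Put $\hat z=e\tilde ze$. The operators $e\tilde z(1-e)$ and $(1-e)\tilde we$ on $\tilde M$ are induced by elements of $t\tilde A$, so their product is zero. Therefore $\hat z\hat w=e\tilde z\tilde we$, and $[\hat z,\hat w]=t\{z,w\}$ on $\tilde N$. Now apply Lemma \ref{trace}.
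\end{proof}

\section{Deformations and their leaves}\label{geo}
\subsection{Definitions}\label{defs}
Let $X$ be a \textit{conical symplectic singularity} of dimension $2n$. Thus $X$ is a normal affine complex variety, $\OO=\C[X]$ is non-negatively graded with $\OO_0=\C$, and $X_\sm$ carries a symplectic form of weight $d>0$ which extends to a regular form on a resolution. The bracket on $\OO$ has degree $-d$, and $X$ has rational Gorenstein singularities, \cite{Be}. We write $H_f=\{f,-\}$.

A \textit{filtered quantisation} is an $\mathbb N$-filtered algebra $A$ such that $[F_iA,F_jA]\subseteq F_{i+j-d}A$ and $\gr A=\OO$ as graded Poisson algebras. A \textit{filtered deformation} of $X$ is the spectrum $Y$ of an $\mathbb N$-filtered Poisson algebra $Z$ such that $\{F_iZ,F_jZ\}\subseteq F_{i+j-d}Z$ and $\gr Z=\OO$ in the same sense. We use these terms over other fields too.

\subsection{The rank stratification}\label{rank}
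Let $Y$ be an affine Poisson variety over an algebraically closed field, and let $z_1,\dots,z_N$ generate its ring of functions. Write $Y_{\le r}$ for the reduced locus where the matrix $(\{z_i,z_j\})$ has rank at most $2r$, and put $Y_r=Y_{\le r}\setminus Y_{\le r-1}$. We say that $Y$ \textit{has finitely many leaves} if every non-empty $Y_r$ is smooth of pure dimension $2r$ and the ideal of its closure is Poisson. The connected components of the $Y_r$, called \textit{leaves}, are then symplectic.

In this case a closed subset $\Lambda$ is \textit{isotropic} if, for each leaf $\mathcal L$, the form of $\mathcal L$ vanishes on the smooth locus of $(\Lambda\cap\mathcal L)_{\mathrm{red}}$. It is \textit{Lagrangian} if in addition each of its irreducible components is, for some $r$, the closure of an $r$-dimensional subvariety of $Y_r$.

Suppose that $Y=\operatorname{Spec}Z$ is a filtered deformation of $X$. As in \cite[7.8]{BG}, we can compare the two stratifications. If the $z_i$ lift homogeneous generators of $\OO$, then each minor of the bracket matrix of $X$ is the symbol, in the appropriate degree, of the corresponding minor for $Y$. So for any ideal $\mathfrak a$ of $Z$, with zero set $\V(\mathfrak a)$,
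\begin{equation}\label{minors}
\dim\big(\V(\mathfrak a)\cap Y_{\le r}\big)\le\dim\big(\V(\gr\mathfrak a)\cap X_{\le r}\big).
\end{equation}

\subsection{Pulling back forms}\label{pull}
We use the following theorem of Kebekus, \cite[\S5]{Ke}. To every morphism $V\to V'$ of complex varieties with klt singularities is attached a pull-back from $j$-forms on $V'_\sm$ to $j$-forms on $V_\sm$. It is compatible with composition, and is the usual pull-back over $V'_\sm$. The image of $V$ is allowed to lie in the singular locus. Rational Gorenstein singularities are klt.

\begin{lem}
The algebra $\OO$ has no non-zero alternating biderivation of degree at most $-2d$.
\end{lem}
\begin{proof}
The symplectic form converts a homogeneous biderivation of this kind into a $2$-form $\eta$ on $X_\sm$ of weight $j\le0$. Pull $\eta$ back along the action map $\mathbb A^1\times X\to X$. We get a regular form on $\mathbb A^1\times X_\sm$, whose restriction to $\{c\}\times X_\sm$ is $c^j\eta$ for $c\ne0$. For $c=0$ the restriction is zero, since the map then factors through a point. By continuity $\eta=0$.
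\end{proof}

\subsection{Characteristic zero}\label{zero}
The first part of the next result is well known, and our argument for it follows Kaledin \cite{Kal}. Call an irreducible subvariety \textit{generically isotropic} if it is isotropic in the leaf containing its generic point.

\begin{prop}
Let $Y$ be a filtered deformation of $X$ over $\C$.
\begin{enumerate}
\item $Y$ has finitely many leaves.
\item Every closed irreducible generically isotropic subvariety of $Y$ is isotropic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Apply Elkik's theorem on deformations of rational singularities \cite{El} to the Rees family, and use its contracting $\C^*$-action. This shows that $Y$ is normal with rational Gorenstein singularities. By (\ref{minors}), $Y_{\le n-1}$ has codimension at least two. On $Y_\sm$ it is the zero locus of a Pfaffian, so is empty. Thus $Y_\sm$ has a symplectic form $\omega$, which we normalise by $\iota_{H_f}\omega=df$.

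Let $W$ be an irreducible Poisson subvariety, and let $\omega_W$ be the pull-back of $\omega$ to $W_\sm$. We claim that
\begin{equation}\label{contract}
\iota_{H_f}\omega_W=df|_{W_\sm}\qquad\text{for all }f\in\C[Y].
\end{equation}
Let $\rho:\tilde Y\to Y$ be the functorial resolution. By \cite[Corollary 4.7]{GKK}, $H_f$ lifts to a vector field on $\tilde Y$. The contraction of $\rho^*\omega$ with this lift is $\rho^*df$, as this is true generically. The lift preserves the ideal of $\rho^{-1}(W)$, so it is tangent to each irreducible component of that set. Choose a component dominating $W$, and a dense open subset $E$ of it which is smooth over $W_\sm$. By functoriality $(\rho^*\omega)|_E$ is the ordinary pull-back of $\omega_W$. Hence (\ref{contract}) holds after pulling back to $E$, and the claim follows.

By (\ref{contract}) the bracket is non-degenerate on $W_\sm$, with symplectic form $\omega_W$. Now $Y_{\le r}$ is a Poisson subvariety, \cite[Lemma 3.1]{BG}, so its components have dimension at most $2r$. Its singular locus and its components of smaller dimension are Poisson subvarieties of dimension less than $2r$. These lie in $Y_{\le r-1}$, and (1) follows.

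(2) Let $\Lambda$ be such a subvariety, with resolution $\tilde\Lambda$. We have just seen that the form on any leaf is the pull-back of $\omega$. So the pull-back of $\omega$ to $\tilde\Lambda$ vanishes on a dense open set, and hence everywhere. Let $T$ be a component of the intersection of $\Lambda$ with a leaf $\mathcal L$, and choose a smooth locally closed subvariety $T'$ of $\tilde\Lambda$ mapping dominantly to $T$. By functoriality the form of $\mathcal L$ pulls back to zero on $T'$. By generic smoothness it vanishes on $T_\sm$.
\end{proof}

\subsection{Reduction modulo $p$}\label{red}
Fix a filtered quantisation $A$, and a finitely generated $A$-module $M$ with a good filtration. Choose filtered forms $A_R$ and $M_R$ over a finitely generated subring $R$ of $\C$. By generic freeness we may assume that the finitely generated algebra $\OO_R=\gr A_R$ and the finitely generated $\OO_R$-module $\gr M_R$ are free over $R$. We may also assume that $R$ is smooth over $\mathbb Z$.

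A \textit{reduction} is a homomorphism $\varphi:R\to k=\overline{\mathbb F}_p$ together with a lift to the Witt vectors $W_2(k)$. Lifts exist by smoothness. We denote base change along $\varphi$ by a subscript $k$. A statement holds for a \textit{generic reduction} if it holds for every reduction once finitely many suitable elements have been adjoined to $R$. In particular we may take $p$ larger than any given constant.

\begin{lem}
Fix $c>0$. The following hold for a generic reduction.
\begin{enumerate}
\item $X_k$ is a normal Frobenius split variety, and its bracket is non-degenerate on its smooth locus.
\item $\OO_k$ has no non-zero alternating biderivation of degree at most $-2d$.
\item Every filtered deformation $Y$ of $X_k$ has finitely many leaves.
\item Embed such a $Y$ in $\mathbb A^N$ by lifts of fixed homogeneous generators of $\OO_R$. Then every closed irreducible generically isotropic subvariety of degree at most $c$ is isotropic.
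\end{enumerate}
\end{lem}
\begin{proof}
(1) Only the splitting needs comment. Generic reductions of rational singularities are $F$-rational, \cite{Ha}, \cite{MS}, and an affine Gorenstein $F$-rational variety is Frobenius split.

(2) The alternating biderivations form the kernel of a homogeneous map between finitely generated free modules. By generic freeness this kernel commutes with base change, so Lemma \ref{pull} applies.

(3), (4) A filtered deformation is obtained by adding terms of lower degree to a fixed finite list of relations and brackets. The choices which give the correct associated graded algebra form a constructible set, by generic freeness for the homogenised algebra and noetherian induction. Irreducible subvarieties of $\mathbb A^N$ of bounded degree also form a bounded family, \cite{Kl}. So the varieties $Y$ in (3), and the pairs $(Y,\Lambda)$ in (4), are the geometric fibres of a family over an $R$-scheme of finite type.

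If the assertion were false, the closed points at which it fails would be dense in an integral subscheme $T$ dominating $\operatorname{Spec}R$. The algebraic closure of the function field of $T$ embeds in $\C$ over $R$, so Proposition \ref{zero} applies to the geometric generic fibre. After a finite extension and shrinking $T$, the reduced rank strata, the components of their intersections with $\Lambda$, and the smooth loci of all these spread out over $T$. So do the Poisson property of their ideals and the vanishing or non-vanishing of the forms on them. The assertion therefore holds on a dense open subset of $T$, a contradiction.
\end{proof}

\section{The centre in positive characteristic}\label{cen}
Quantisations with a large centre were constructed for a class of smooth symplectic varieties in \cite{BK}, and the centres of symplectic reflection algebras are treated in \cite{BC}. We need the corresponding fact for the reduction of an arbitrary $A$. Throughout this section we fix a generic reduction with $p>2d$, drop the subscript $k$, and write $U=X_\sm$.

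\subsection{The Cartier operator}\label{cartier}
The Cartier operator $\mathsf C$ takes closed $1$-forms on $U$ to $1$-forms. Its kernel consists of the locally exact forms, $\mathsf C(f^{p-1}df)=df$, and
\begin{equation}\label{cform}
\big((\mathsf C\alpha)(v)\big)^p=\alpha(v^p)-v^{p-1}(\alpha(v))
\end{equation}
for every vector field $v$, \cite[7.1]{Katz}. By Lemma \ref{red}(1) the sequence $0\to\OO_U^p\to\OO_U\to d\OO_U\to0$ splits, and $\OO(U)=\OO$. So $\mathsf C\alpha=0$ implies $\alpha=dh$ for some $h\in\OO$.

Let $D$ be a $k$-derivation of $A$ of degree at most $e$, meaning that $D(F_jA)\subseteq F_{j+e}A$ for all $j$. It induces a derivation $\xi$ of $\OO$ of degree $e$ which preserves the bracket. Define a $1$-form $\alpha$ on $U$, \textit{the form of $D$}, by $\alpha(H_g)=\xi(g)$. It is closed, of weight $e+d$. If $\alpha=dh$ we may take $h\in\OO_{e+d}$, and then $\xi=-H_h$. In that case adding to $D$ the inner derivation given by a lift of $h$ lowers its degree.

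Let $f\in\OO_m$. By an \textit{$s$-lift} of $f^p$ we mean an element $z=a^p+u$ such that $a\in F_mA$ has symbol $f$, $u\in F_{pm-(p-1)d}A$, and $\ad z$ has degree at most $pm-s$.

\begin{lem}
Let $D$, $e$ and $\alpha$ be as above, and let $z$ be an $s$-lift of $f^p$ with $s>pd$. Then $D(z)\in F_{pm-(p-1)d+e}A$, and its symbol in this degree is $-\big((\mathsf C\alpha)(H_f)\big)^p$.
\end{lem}
\begin{proof}
Let $\bar u$ be the symbol of $u$ in degree $pm-(p-1)d$. The derivation $\ad z=(\ad a)^p+\ad u$ has degree less than $p(m-d)$, so $H_f^p+H_{\bar u}=0$. In characteristic $p$,
\[ D(z)=\sum_{i=0}^{p-1}a^iD(a)a^{p-1-i}+D(u)=(\ad a)^{p-1}(D(a))+D(u). \]
This lies in the stated filtered piece, and has symbol
\[ H_f^{p-1}(\alpha(H_f))+\alpha(H_{\bar u})=H_f^{p-1}(\alpha(H_f))-\alpha(H_f^p). \]
Now use (\ref{cform}).
\end{proof}

\subsection{The centre and its bracket}\label{centre}
Let $Z$ be the centre of $A$. We give it the bracket of (\ref{setup}), with $\tilde A=A_R\otimes_RW_2(k)$ and $t=p$. For the Weyl algebra this bracket was computed in \cite{BKK}.

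\begin{thm}
Keep the above notation.
\begin{enumerate}
\item $\gr Z=\OO^p$. In particular $Z$ is an affine domain and $A$ is a finitely generated $Z$-module.
\item If $z\in F_{pm}Z$ and $w\in F_{pl}Z$ have symbols $f^p$ and $g^p$, then $\{z,w\}\in F_{p(m+l-d)}Z$, with symbol $-\{f,g\}^p$.
\item $Y=\operatorname{Spec}Z$ has finitely many leaves.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The symbol of a central element has zero differential on $U$, so $\gr Z\subseteq\OO^p$. For the converse we show, by induction on $s\ge pd$, that $f^p$ has an $s$-lift for every homogeneous $f$. This suffices: for fixed $f$ and large $s$, an $s$-lift commutes with the finitely many generators of $A$.

For $s=pd$ take $a^p$. Suppose that $s$-lifts $z_f$ have been chosen. For $f\in\OO_m$ let $\alpha_f$ be the form of $\ad z_f$, with $e=pm-s$. Its weight is $pm-s+d\le pm-(p-1)d$. So if $\alpha_f$ is exact, we can correct $z_f$ to an $(s+1)$-lift as in (\ref{cartier}). When $s=pd$ the weight is prime to $p$, and contraction with the Euler vector field shows that $\alpha_f$ is exact.

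Let $s>pd$, and set $\beta(f,g)=(\mathsf C\alpha_f)(H_g)\in\OO$. For $g\in\OO_l$, Lemma \ref{cartier} shows that $-\beta(f,g)^p$ is the symbol of $[z_f,z_g]$ in degree
\[ p(m+l)-(p-1)d-s. \]
Hence $\beta(f,g)=-\beta(g,f)$. As $\beta$ is a derivation in its second argument, it extends to an alternating biderivation of $\OO$. If $\beta\neq0$, its degree is the integer $-((p-1)d+s)/p$. This is less than $-2d+d/p$, and so is at most $-2d$, contrary to Lemma \ref{red}(2). So $\beta=0$. The $H_g$ span the tangent spaces of $U$, whence $\mathsf C\alpha_f=0$ and $\alpha_f$ is exact.

(2) By the proof of (1), each $F_{pm}Z$ is spanned by central elements which are $s$-lifts for all $s$. So we may assume that $z$ and $w$ are of this kind. Lift $z=a^p+u$ to $\tilde a^p+\tilde u$, respecting the filtration. In $\gr\tilde A$, which is free over $W_2(k)$, we have $\{\tilde f^p,-\}=p\tilde f^{p-1}\{\tilde f,-\}$. Therefore $D_z$ has degree at most $pm-d$ and induces $f^{p-1}H_f$. Its form is $\alpha=-f^{p-1}df$, and $(\mathsf C\alpha)(H_g)=\{f,g\}$. Apply Lemma \ref{cartier} to $D_z(w)$.

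(3) Divide the degrees on $Z$ by $p$ and change the sign of the bracket. By (1) and (2), $Y$ becomes a filtered deformation of the reduction of $X$ along $\varphi$ followed by Frobenius. So Lemma \ref{red}(3) applies.
\end{proof}

\section{Holonomic modules}\label{hol}
\subsection{Multiplicities}\label{mult}
From now on $M$ is holonomic. Fix a generic reduction, and let $Z$ and $Y$ be as in (\ref{centre}). The \textit{$p$-support} of $M$ is $\Supp M_k=\V(\Ann_ZM_k)\subseteq Y$. Let $V\subseteq X_k$ be the support of $\gr M_k$. Since $M_k$ is a quotient of a finite sum of copies of $Z/\Ann_ZM_k$, and the latter embeds in a finite sum of copies of $M_k$, we have $V=\V(\gr\Ann_ZM_k)$. Holonomicity gives
\begin{equation}\label{holo}
\dim\big(V\cap(X_k)_{\le r}\big)\le r\qquad\text{for all }r\geq0,
\end{equation}
because these inequalities hold over $\C$ and spread out.

Let $N$ be a finitely generated $Z$-module of dimension at most $\delta$. Using the filtration on $Z$ induced from $A_k$, choose a good filtration on $N$ and put
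\[ e_\delta(N)=\lim_{j\to\infty}\delta!\,j^{-\delta}\dim_kF_jN. \]
This is independent of the choice and additive in exact sequences. Thus
\begin{equation}\label{assoc}
e_\delta(N)=\sum_{\dim Z/\p=\delta}\operatorname{length}(N_\p)\,e_\delta(Z/\p).
\end{equation}
The same applies to graded $\OO_k^p$-modules, and $e_\delta(N)=e_\delta(\gr N)$. For a prime $\p$ of dimension $\delta$ set $\deg\p=p^\delta e_\delta(Z/\p)$.

Let $b$ be the largest degree of the chosen generators of $\OO_R$. In a $\delta$-dimensional graded factor ring of $\OO_k^p$ there are $\delta$ algebraically independent elements of degree at most $pb$. So such a ring has $e_\delta\ge(pb)^{-\delta}$, and in particular
\begin{equation}\label{deglow}
\deg\p\ge b^{-\delta}.
\end{equation}
The usual degree of $\V(\p)$, for the embedding of Lemma \ref{red}(4), is at most $b^\delta\deg\p$.

\subsection{An upper bound}\label{upper}
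\begin{lem}
There is a constant $C_0$, independent of the generic reduction, such that for every $\delta$
\[ \sum_\p\operatorname{length}_{Z_\p}\big((M_k)_\p\big)\deg\p\le C_0p^\delta, \]
where $\p$ runs over the primes of dimension $\delta$ which are minimal over $\Ann_ZM_k$.
\end{lem}
\begin{proof}
Over $\C$, filter $\gr M$ by graded submodules whose factors are shifts of domains $\OO/\mathfrak q_i$. Let $C_0$ be the sum of the multiplicities of these domains, each taken in its own dimension. In a generic reduction the factors remain domains and keep their Hilbert functions. A non-zero submodule of a factor has the same dimension as that factor. So any graded $\OO_k$-submodule of $\gr M_k$ of dimension at most $\delta$ has $e_\delta\le C_0$.

Let $N$ be the largest $Z$-submodule of $M_k$ of dimension at most $\delta$. It is an $A_k$-submodule, and with the induced filtration $\gr N\subseteq\gr M_k$. Hence $e_\delta(N)\le C_0$. For each $\p$ in the sum, $N$ contains all the $\p$-power torsion of $M_k$, so $N_\p=(M_k)_\p$. Now use (\ref{assoc}).
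\end{proof}

\subsection{A lower bound}\label{lower}
Premet and Skryabin \cite{PS} bounded the dimensions of modules by means of the codimensions of Poisson ideals, and Tikaradze \cite{Ti} applied this to filtered algebras. Here we use the same device at the generic point of a component of the support.

\begin{lem}
Let $\p$ be a prime of dimension $\delta$ containing $\Ann_ZM_k$, with residue field $\kappa$. Let $S$ be a simple $(A_k)_\p$-module, and put $B=A_k/\Ann_{A_k}S$. Then
\[ \dim_\kappa(B_\p)\,\deg\p\ge b^{-\delta}p^{2\delta}. \]
\end{lem}
\begin{proof}
We have $\gr B=\OO_k/J$ for a Poisson ideal $J$ containing $\gr\p$. So $\V(J)$ lies in $V$, and it has a component $W$ of dimension $\delta$. By (\ref{holo}) the bracket has rank at least $2\delta$ at a general point $x$ of $W$.

Let $Q$ be the quotient of $\OO_k/J$ by the $p$th powers of the functions vanishing at $x$. This is a non-zero local Poisson algebra. It contains elements $x_1,\dots,x_{2\delta}$ whose matrix of brackets is invertible. Suitable $Q$-linear combinations $\partial_i$ of their Hamiltonian derivations therefore satisfy $\partial_i(x_j)=\delta_{ij}$. Any non-zero polynomial over $k$ of degree less than $p$ in each variable can be differentiated to a non-zero constant. So the monomials in the $x_i$ with exponents less than $p$ are linearly independent, and $\dim_kQ\ge p^{2\delta}$.

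But $Q$ is the fibre of the $\OO_k^p$-module $\gr B$ at the image of $x$. Hence this module has length at least $p^{2\delta}$ at the generic point of the image of $W$, and $e_\delta(B)\ge p^{2\delta}(pb)^{-\delta}$. By (\ref{assoc}), $e_\delta(B)=p^{-\delta}\dim_\kappa(B_\p)\deg\p$.
\end{proof}

\subsection{Comparing the bounds}\label{bound}
\begin{prop}
Let $\p$ be a prime of dimension $\delta$ minimal over $\Ann_ZM_k$, and let $S$ be a composition factor of $(M_k)_\p$. Then
\[ 1\le\nu(S)\le C_0^2b^{2\delta}\qquad\text{and}\qquad\deg\p\le C_0^2b^\delta. \]
There are at most $C_0b^\delta$ such primes.
\end{prop}
\begin{proof}
With $B$ as in (\ref{lower}), write $B_\p=\operatorname{Mat}_s(\Delta)$ for a division ring $\Delta$. Put $h=\dim_\kappa\Delta$ and $\mu=[(M_k)_\p:S]$. Then $\dim_\kappa S=sh$ and $\nu(S)=\mu h$. Lemmas \ref{upper} and \ref{lower} give
\[ \mu sh\deg\p\le C_0p^\delta\qquad\text{and}\qquad s^2h\deg\p\ge b^{-\delta}p^{2\delta}. \]
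Square the first inequality and divide by the second. Both $s$ and $p$ cancel, leaving
\[ \mu^2h\deg\p\le C_0^2b^\delta. \]
Together with (\ref{deglow}) this proves the first two claims. The second inequality and (\ref{deglow}) also give $sh\deg\p\ge b^{-\delta}p^\delta$. So each prime contributes at least this much to the sum in Lemma \ref{upper}, which proves the last claim.
\end{proof}

\subsection{The main theorem}\label{main}
\begin{thm}
Let $A$ be a filtered quantisation of a conical symplectic singularity, and let $M$ be a holonomic $A$-module. The following hold for a generic reduction.
\begin{enumerate}
\item The $p$-support of $M$ is Lagrangian in $Y$. That is, it meets every leaf in an isotropic subvariety, and each of its irreducible components is the closure of a Lagrangian subvariety of a leaf.
\item The number and the degrees of its components are bounded independently of the reduction.
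\item If $M$ is simple, then every component has dimension $\GK M$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is contained in Proposition \ref{bound}.

(1) Let $\Lambda=\V(\p)$ be a component. By (\ref{holo}) its dimension is at most $n$. We may assume that $p>C_0^2b^{2n}$. Then $0<\nu(S)<p$ for any composition factor $S$ of $(M_k)_\p$, by Proposition \ref{bound}. Theorem \ref{gabber}, applied to $\tilde M=M_R\otimes_RW_2(k)$, gives $\{\p,\p\}\subseteq\p$.

Suppose that the generic point of $\Lambda$ lies in $Y_r$. By Theorem \ref{centre}(3), $Y_r$ is symplectic of dimension $2r$, with bracket induced from $Z$. So $\Lambda\cap Y_r$ is coisotropic in $Y_r$. On the other hand Theorem \ref{centre}(2) allows us to apply (\ref{minors}) with $\mathfrak a=\Ann_ZM_k$, and (\ref{holo}) then gives $\dim\Lambda\le r$. Hence $\Lambda\cap Y_r$ is Lagrangian in $Y_r$. In particular $\Lambda$ is generically isotropic. Since its degree is bounded, it is isotropic by Lemma \ref{red}(4).

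(3) Call a module \textit{pure} if all its non-zero submodules have the same dimension. Because $\OO$ is a Gorenstein domain, a theorem of Bj\"ork \cite[\S3]{Bj} provides every pure $A$-module with a good filtration whose associated graded module is pure. Use such a filtration on $M$. This does not affect the $p$-support, since any two $R$-forms of $M$ agree after enlarging $R$.

Now $\gr M$ is torsion-free over a Noether normalisation of $\OO/\Ann\gr M$, so embeds in a free module of finite rank over it. By generic freeness this embedding survives reduction, and $\gr M_k$ is pure of dimension $\GK M$. For $\delta<\GK M$ the module $N$ in the proof of Lemma \ref{upper} is therefore zero, and there is no component of dimension $\delta$.
\end{proof}

\noindent\textbf{Remarks:} (1) The algebra $A_k$ has rank $p^{2n}$ over $Z$. If it is Azumaya at $\p$, then the integer $h$ of (\ref{bound}) is a power of $p$. Being less than $p$, it equals $1$. So $A_k$ splits over the function field of $\V(\p)$, as Bitoun showed for $\mathcal D$-modules in \cite{Bi}.

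(2) Holonomicity enters the proof of coisotropy only through Lemma \ref{lower}. We do not know whether the $p$-support of every finitely generated $A$-module is coisotropic.

\section{Roots of unity}\label{roots}
\subsection{Coisotropic supports}\label{qthm}
Let $\mathcal A$ be a torsion-free $\C[q^{\pm1}]$-algebra and let $\epsilon\in\C^*$. Suppose that $A_\epsilon=\mathcal A/(q-\epsilon)\mathcal A$ is a finitely generated module over an affine central subalgebra $Z$, closed under the bracket of (\ref{setup}) for $t=q-\epsilon$. Let $\mathcal M$ be a finitely generated $\mathcal A$-module which is torsion-free over $\C[q^{\pm1}]$, and put $M_\epsilon=\mathcal M/(q-\epsilon)\mathcal M$. Let $g$ be the Gelfand--Kirillov dimension over $\C(q)$ of $\mathcal M\otimes\C(q)$.

\begin{thm}
Every prime $\p$ minimal over $\Ann_ZM_\epsilon$ satisfies $\{\p,\p\}\subseteq\p$ and $\dim Z/\p\le g$. In particular, if $g\le n$, then $\Supp M_\epsilon$ meets any smooth symplectic open subset of $\operatorname{Spec}Z$ of dimension $2n$ in a Lagrangian subvariety, possibly empty.
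\end{thm}
\begin{proof}
The first claim is Theorem \ref{gabber} for $\mathcal M/(q-\epsilon)^2\mathcal M$, whose hypothesis is automatic in characteristic zero. For the second, lift finite dimensional generating subspaces of $A_\epsilon$ and $M_\epsilon$ to subspaces $E\ni1$ of $\mathcal A$ and $M_0$ of $\mathcal M$. The module $\C[q^{\pm1}]E^jM_0$ is free of rank $\dim_{\C(q)}\C(q)E^jM_0$, and this rank bounds the dimension of its image in $M_\epsilon$. So $\dim\Supp M_\epsilon=\GK M_\epsilon\le g$.
\end{proof}

\subsection{Quantum tori and cluster algebras}
For a quantum torus this gives the Lagrangian property established in \cite{Et}.

Now let $\mathcal A$ be an upper quantum cluster algebra on $2n$ variables, with frozen variables inverted and non-degenerate commutation matrix. Assume that the hypotheses of (\ref{qthm}) hold with $Z$ the central copy of the classical upper cluster algebra; see \cite{MNTY} for this setting. The bracket is non-degenerate on each cluster torus. The union of these tori has the same regular functions as the normal affine variety $\operatorname{Spec}Z$, so its complement has codimension at least two. Hence the whole smooth locus is symplectic. If $g\le n$, it follows that every component of $\Supp M_\epsilon$ which meets the smooth locus is Lagrangian there, whether or not it meets a cluster torus.

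\end{document}
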